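\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\chimax}{\chi_{\max}}
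\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\title[Minimal Bond Dimension of a Phase]{The Minimal Bond Dimension of a Parametrized Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least bond dimension $\chi(\alpha)$ with which a family of injective matrix product states over a space $X$ can realize a given higher Berry class $\alpha\in H^3(X;\Z)$. This number is also the least degree of a subhomogeneous continuous-trace $C^*$-algebra with Dixmier--Douady class $\alpha$. We show that its maximum over spaces of dimension $d$ is asymptotic to $\sqrt d$. Bond dimension $n$ is never needed below dimension $n^2-1$, and it is needed in dimension $n^2-1$ if and only if $n$ has the form $p^k$, $2p^k$ or $(p-1)p^k$ for a prime $p$. As a result, the maximum equals $\lfloor\sqrt{d+1}\rfloor$ for all $d\le 223$, and this formula fails at $d=224$. The proof filters a space of density operators by rank and decides which of the resulting obstruction classes in the cohomology of $K(\Z,3)$ are nonzero.
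\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
This paper is about the amount of entanglement that a family of states of a spin chain needs in order to be topologically nontrivial. Spiegel, Qi, Stephen, Hermele, Pflaum and Beaudry \cite{SQS} constructed a space $\B$ of translation invariant injective matrix product states (MPS) in which the bond dimension is allowed to jump. They proved that $\B$ is weakly equivalent to $K(\Z,2)\times K(\Z,3)$. A phase over a finite complex $X$, meaning a homotopy class of maps $X\to\B$, is therefore a pair of cohomology classes. The one in $H^3(X;\Z)$ is the higher Berry class, or Kapustin--Spodyneiko (KS) class \cite{KS}. Every class is thus realized with some finite bond dimension, and we ask how large that bond dimension has to be.

The same question can be asked about operator algebras. A class $\alpha\in H^3(X;\Z)$ determines a Morita equivalence class of continuous-trace $C^*$-algebras with spectrum $X$ \cite{DD}, and one would like a representative whose irreducible representations are as small as possible. If they are all required to have the same dimension, then a representative exists exactly when $\alpha$ is torsion \cite{Gro}, and bounding that dimension is the topological period--index problem \cite{AW}. If the dimension may vary, every class has a representative with finite-dimensional irreducible representations. This is a special case of a theorem of Green presented in \cite{Brown}.

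We show that the two questions have the same answer, which we denote by $\chi(\alpha)$. Let $\chimax(d)$ be the largest value of $\chi(\alpha)$ over all compact metrizable spaces of covering dimension at most $d$, and let
\[
\cN=\{\,p^k,\ 2p^k,\ (p-1)p^k \;:\; p \text{ prime},\ k\ge 0\,\}.
\]
The positive integers up to $50$ that are missing from $\cN$ are $15$, $21$, $24$, $33$, $35$, $39$, $44$, $45$ and $48$. Our main result is the following.

\begin{thm*}[\ref{thm:main}]
For every $d\ge0$ we have $\chimax(d)\le\lfloor\sqrt{d+1}\rfloor$. For $n\ge2$,
\[
\chimax(n^2-1)=n \quad\text{if and only if}\quad n\in\cN .
\]
Consequently:
\begin{enumerate}[{\rm (1)}]
\item $\chimax(d)=\lfloor\sqrt{d+1}\rfloor$ whenever the right hand side lies in $\cN$, and in particular for all $d\le223$;
\item $\chimax(224)=14$;
\item $\chimax(d)=\sqrt d+O(d^{\,0.2625})$.
\end{enumerate}
\end{thm*}

This settles the growth rate and decides, for every $n$, whether the upper bound is attained in the first dimension where it equals $n$. It does not give the exact value for every $d$. When $\lfloor\sqrt{d+1}\rfloor\notin\cN$, higher obstructions enter, and we do not compute them. For example, for $225\le d\le254$ we show only that $\chimax(d)$ is $14$ or $15$.

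Earlier work on parametrized MPS showed that families of constant bond dimension have torsion KS class, and that a jumping bond dimension removes this restriction \cite{OTS,OR,QSW}. The Chern number pump over $S^3$ has bond dimension at most two \cite{QSW}. The higher Berry curvature was expressed through the Schmidt decomposition in \cite{SWV}, and invariants of families with symmetry were constructed in \cite{GSSV}. In general, a partition of unity gives $\chi(\alpha)\le d+1$, and $\chi(\alpha)\ge2$ whenever $\alpha\ne0$. We are not aware of an earlier upper bound that is sublinear in $d$, or of a published class that requires bond dimension three once the bond dimension may vary.

Several ingredients of the proof have a history in other problems. The number $n^2-1$ is the codimension of an $n$-fold degeneracy found by von Neumann and Wigner \cite{vNW}, and the filtration of self-adjoint operators by ground state multiplicity was studied by Agrachev \cite{Agr}. Euler classes of elementary abelian $p$-groups, and the role that they give to prime powers, are familiar from the topological Tverberg theorem \cite{Oz,Vol} and from the index of Fadell and Husseini \cite{FH}. The numbers $2p^k$ are also exceptional in a Borsuk--Ulam problem for symmetric groups \cite{AK}. Clock and shift matrices have been used to detect classes in $H^*(B\PU(n))$ that come from $K(\Z,3)$; see \cite{Gu}.

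\subsection{Sketch of the paper}
The idea that we take from \cite{SQS} is to filter by rank, and to push a neighborhood of the lower strata into those strata by subtracting the smallest nonzero eigenvalue of a positive matrix. In \cite{SQS} this retraction is a local device, used to verify the Dold--Thom criterion for a quasifibration. It is undefined exactly where the nonzero spectrum is flat. We treat the retraction as a global procedure for compressing a family, and ask whether the family can be moved off the flat locus.

In Section~\ref{sec:densities} we apply the retraction to the space $\D_{<n}$ of density operators of rank less than $n$ on a Hilbert space. The flat locus in rank $n$ has codimension $n^2-1$, which leads to the following.

\begin{prop*}[\ref{prop:connectivity}]
For $n\ge2$, the space $\D_{<n}$ is $(n^2-3)$-connected and $\pi_{n^2-2}(\D_{<n})\cong\Z$.
\end{prop*}

A class $\alpha$ determines a bundle of compact operators over $X$, and we define $\chi(\alpha)$ as the least $r$ for which this bundle has a section by densities of rank at most $r$. In Section~\ref{sec:mps} we pass between such sections and families of MPS.

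\begin{thm*}[\ref{thm:bond}]
The least bond dimension of a family in a phase with KS class $\alpha$ is $\chi(\alpha)$. Every family in the phase has a member whose largest Schmidt weight has multiplicity at least $\chi(\alpha)$.
\end{thm*}

The first obstruction to $\chi(\alpha)<n$ is a universal class
\[
o_n\in H^{n^2-1}(K(\Z,3);\Z),
\]
defined in Section~\ref{sec:obstruction}. Most of the work lies in deciding when it vanishes. By Appendix~\ref{app}, it is enough to evaluate $o_n$ modulo each prime $p$ on the group $(\Z/p)^{2k}$, acting on $\C^{p^k}$ by clock and shift matrices. We do this in Section~\ref{sec:pauli}. Each subgroup of index $p$ fixes a simplex of densities, and the rank filtration restricts to the skeletal filtration of this simplex. This forces $o_n$ to be divisible by many linear forms, which is usually incompatible with its degree. A computation on the faces of the simplex decides the remaining cases. The outcome, assembled in Section~\ref{sec:growth}, is as follows.

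\begin{thm*}[\ref{thm:on}]
Let $n\ge2$ and let $p$ be prime. The reduction of $o_n$ modulo $p$ is nonzero if and only if $n$ is $p^j$, $2p^j$ or $(p-1)p^j$ for some $j\ge0$. The integral class $o_n$ is nonzero if and only if $n\in\cN$.
\end{thm*}

Section~\ref{sec:examples} identifies $o_2$ and $o_3$ and gives families over closed manifolds that cannot be compressed.

\begin{rem}
Cohomology of a compact metrizable space means \v{C}ech cohomology. For a $G$-space we write $H^*_G$ for the cohomology of the Borel construction. A projective action on a Hilbert space is always unitary, and it induces an ordinary action on operators by conjugation.
\end{rem}

\section{The Space of Densities}\label{sec:densities}

We begin with the rank filtration on a single Hilbert space and then twist it by a cohomology class.

\begin{defn}
A \emph{density} on a separable Hilbert space $E$ is a positive operator of finite rank and trace one. We write $\D_{\le r}(E)$ and $\D_{<r}(E)$ for the spaces of densities of rank at most $r$ and less than $r$, with the norm topology. If $E$ is finite-dimensional, $\D(E)$ is the convex set of all densities and $W(E)$ is the real vector space of traceless self-adjoint operators. When a decomposition $E=E_1\oplus\dots\oplus E_s$ is given, a superscript $\bl$ indicates the subspace of block diagonal densities.
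\end{defn}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of a positive compact operator, repeated according to multiplicity and padded with zeros. Each $\lambda_i$ is a norm continuous function. The next lemma is the retraction of \cite[\S5]{SQS}, written for densities.

\begin{lem}\label{lem:cut}
Let $O_r=\{\rho\in\D_{\le r}(E):\lambda_1(\rho)>\lambda_r(\rho)\}$. The formula
\[
(\rho,t)\longmapsto\frac{(\rho-t\lambda_r(\rho))_+}{\tr\,(\rho-t\lambda_r(\rho))_+},\qquad 0\le t\le1,
\]
defines a strong deformation retraction of $O_r$ onto $\D_{<r}(E)$. It commutes with conjugation by unitaries and preserves block diagonal densities.
\end{lem}

\begin{proof}
The first $r$ eigenvalues of the numerator are $\lambda_i-t\lambda_r$, and the others vanish. So the numerator is nonzero, the quotient lies in $O_r$, and the rank is less than $r$ at $t=1$. If $\rho$ has rank less than $r$, then $\lambda_r=0$ and $\rho$ does not move. Continuity follows from that of the functional calculus and of the trace on operators of bounded rank. The last assertion is clear from the formula.
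\end{proof}

\begin{prop}\label{prop:layers}
Let $2\le r\le\dim E$, and let a finite group $G$ act projectively on $E$.
\begin{enumerate}[{\rm (i)}]
\item The pair $(\D_{\le r}(E),\D_{<r}(E))$ is $(r^2-2)$-connected.
\item There is an isomorphism of $H^*(BG)$-modules
\[
H_G^*(\D_{\le r}(E),\D_{<r}(E))\cong H_G^{*-(r^2-1)}(\Gr_r(E)),
\]
and a corresponding isomorphism in nonequivariant homology.
\item If $G$ preserves each summand of $E=E_1\oplus\dots\oplus E_s$, then
\[
H^i_G(\D^\bl_{\le r}(E),\D^\bl_{<r}(E))=0\qquad\text{for } i<r^2/s-1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The space $\D_{\le r}(E)$ is covered by two open sets: $O_r$, and the set $\D_{=r}$ of densities of rank exactly $r$. Taking the range makes $\D_{=r}$ a bundle over the Grassmannian $\Gr_r(E)$. The fiber over $P$ is the interior of $\D(P)$. This is a bounded convex open subset of an affine space modeled on $W(P)$, and we take the flat density as its origin.

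Radial rescaling identifies $\D_{=r}$ equivariantly with the vector bundle $W$ of rank $r^2-1$ with fibers $W(P)$. Under this identification $\D_{=r}\cap O_r$ is the complement of the zero section. The bundle is oriented, also over the Borel construction, because its structure group $\PU(r)$ is connected.

The pair $(\D_{=r},\D_{=r}\cap O_r)$ is therefore $(r^2-2)$-connected. The union of two open sets is their homotopy pushout, so $(\D_{\le r}(E),O_r)$ is also $(r^2-2)$-connected. Now (i) follows from Lemma~\ref{lem:cut}, and (ii) follows from that lemma, excision and the Thom isomorphism.

The same argument applies to block diagonal densities. The base becomes the disjoint union of the products $\prod_i\Gr_{r_i}(E_i)$ with $\sum_i r_i=r$. Over such a product the vector bundle has rank $\sum_i r_i^2-1\ge r^2/s-1$, which gives (iii).
\end{proof}

\begin{prop}\label{prop:connectivity}
Let $2\le n\le\dim E$. Then $\D_{<n}(E)$ is $(n^2-3)$-connected and $\pi_{n^2-2}(\D_{<n}(E))\cong\Z$. A generator is the sphere $\D_{<n}(P)=\partial\D(P)$, for any subspace $P\subset E$ of dimension $n$.
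\end{prop}

\begin{proof}
For $r\ge1$, the inclusion $\D_{\le r}(E)\to\D_{\le r+1}(E)$ is null-homotopic, by linear interpolation to a fixed rank one projection. If $r<\dim E$, then by Proposition~\ref{prop:layers}(i) it is injective on $\pi_i$ for $i\le(r+1)^2-3$. Hence $\D_{\le r}(E)$ is $((r+1)^2-3)$-connected. This also holds for $r=\dim E$, when the space is convex.

Taking $r=n-1$ gives the first claim. Taking $r=n$ shows that $\D_{\le n}(E)$ is $(n^2-1)$-connected. By the Hurewicz theorem and Proposition~\ref{prop:layers}(ii),
\[
\pi_{n^2-2}(\D_{<n}(E))\cong H_{n^2-1}(\D_{\le n}(E),\D_{<n}(E))\cong H_0(\Gr_n(E))=\Z,
\]
and the relative group is generated by the disk $\D(P)$.
\end{proof}

We fix an orientation of $W(\C^n)$. Since the unitary group is connected, this singles out one generator, independently of $P$ and $E$.

\subsection{The Rank of a Dixmier--Douady Class}
Let $\bbK$ be the algebra of compact operators on $\ell^2$. We use the following two facts from \cite{DD} and \cite[Chapters 4 and 5]{RW}.
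\begin{itemize}
\item Over a paracompact Hausdorff space $X$, locally trivial bundles with fiber $\bbK$ are classified up to isomorphism by a natural class in $H^3(X;\Z)$. We write $\K_\alpha$ for the bundle with class $\alpha$.
\item A separable continuous-trace algebra $\fA$ with compact spectrum $X$ has a class $\delta(\fA)\in H^3(X;\Z)$, which is unchanged on passing to a full hereditary subalgebra. The algebra $\fA\otimes\bbK$ is isomorphic over $X$ to the section algebra $C(X,\K_{\delta(\fA)})$.
\end{itemize}
The densities in the fibers of $\K_\alpha$ form fiber bundles $\D_{\le r}(\K_\alpha)$ and $\D_{<r}(\K_\alpha)$ over $X$.

\begin{defn}
Let $X$ be compact metrizable. The \emph{rank} $\chi(\alpha)$ of a class $\alpha\in H^3(X;\Z)$ is the least $r$ such that $\D_{\le r}(\K_\alpha)$ has a section.
\end{defn}

The rank is finite, since local rank one projections can be combined by a partition of unity. It cannot increase under pullback.

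\begin{prop}\label{prop:rank}
For $r\ge1$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\chi(\alpha)\le r$.
\item Some separable continuous-trace algebra with spectrum $X$ and class $\alpha$ has all its irreducible representations of dimension at most $r$.
\item $\K_\alpha$ has a positive, nowhere vanishing section whose largest eigenvalue has multiplicity at most $r$ at every point.
\end{enumerate}
\end{prop}

\begin{proof}
If $\rho$ is a section of $\D_{\le r}(\K_\alpha)$, then the hereditary subalgebra of $C(X,\K_\alpha)$ generated by $\rho$ is full and satisfies (ii). If $\fA$ is as in (ii), take a strictly positive $a\in\fA$ and a rank one projection $e\in\bbK$. Then $a\otimes e$ is a section as in (iii). Finally, if $a$ is as in (iii), then $(a-\lambda_{r+1}(a))_+$ is a nowhere vanishing section of rank at most $r$. Dividing by its trace gives (i).
\end{proof}

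\section{From Densities to MPS and Back}\label{sec:mps}

In this section $X$ is a finite CW complex. We show that $\chi(\alpha)$ is the least bond dimension in a phase with KS class $\alpha$.

We first recall the space $\B$ of \cite[\S2]{SQS}. Let $\E(N,D)$ be the space of tuples $A=(A^1,\dots,A^N)$ of $D\times D$ matrices for which there is a nonzero projection $\Pi$ with the following properties. We have $A^i=A^i\Pi$, the matrices $K^i=\Pi A^i$ span $\Pi M_D(\C)\Pi$, and $\sum_iK^iK^{i*}=\Pi$. The projection is determined by $A$. We call its rank the \emph{bond dimension} of $A$; in \cite{SQS} it is called the essential rank.

Padding with zeros gives inclusions among the spaces $\E(N,D)$, and $\E$ is their colimit. The space $\B$ is the quotient of $\E$ in which two tensors are identified when their tuples $(K^i)$ agree up to unitary equivalence and a common phase factor. We write $[A]$ for the class of $A$. The bond dimension of a family $\psi\colon X\to\B$ is the largest bond dimension of its members.

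We will use the main theorem of \cite[\S6]{SQS}: there is a weak equivalence $K(\Z,2)\times K(\Z,3)\to\B$, where the source is a CW complex with finite skeleta. The KS class of a family is the resulting class in $H^3(X;\Z)$.

\begin{lem}\label{lem:T}
For $A\in\E(N,D)$ there is a unique matrix $T(A)$ of trace one with $\sum_iA^{i*}T(A)A^i=T(A)$. It is a density with support $\Pi$, and it depends continuously on $A$.
\end{lem}

\begin{proof}
This is shown in \cite[\S2.1]{SQS}, and we recall the argument. Any solution $T$ of the linear equation satisfies $T=\Pi T\Pi$, so the equation reads $\sum_iK^{i*}TK^i=T$. By the Perron--Frobenius theorem of \cite{EHK}, its solutions are the multiples of one density with support $\Pi$. Thus the linear map $T\mapsto(\sum_iA^{i*}TA^i-T,\ \tr T)$ is injective. It depends continuously on $A$, and $T(A)$ is the preimage of $(0,1)$.
\end{proof}

The nonzero eigenvalues of $T(A)$ are the \emph{Schmidt weights} of the state across one bond of the chain.

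We now attach a continuous-trace algebra to a family. Let $\fF$ be the free nonunital $*$-algebra on generators $s_0$ and $s_{ij}$, for $i,j\ge1$. For $A\in\E$ and $T=T(A)$, define a representation $\ev_A$ of $\fF$ on the range of $\Pi$ by
\begin{equation}\label{eq:generators}
\ev_A(s_0)=T,\qquad \ev_A(s_{ij})=TA^iA^{j*}T=TK^iK^{j*}T .
\end{equation}
Its image is the full matrix algebra, and its unitary equivalence class depends only on $[A]$. Hence $M_{[A]}=\fF/\ker\ev_A$ is a well-defined matrix algebra whose size is the bond dimension. By Lemma~\ref{lem:T}, the norm and the trace of $\ev_A(f)$ are continuous on each $\E(N,D)$, for every $f\in\fF$. They therefore define continuous functions on $\B$.

Given $\psi\colon X\to\B$, the elements of $\fF$ generate a continuous field with fibers $M_{\psi(x)}$. Its section algebra $\fA_\psi$ is separable with spectrum $X$ \cite[\S\S10.2--10.4]{Dix}. The $C(X)$-linear combinations of elements of $\fF$ form a dense $*$-subalgebra on which the trace is continuous, so $\fA_\psi$ has continuous trace.

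\begin{defn}
For $\psi\colon X\to\B$, let $\delta(\psi)=\delta(\fA_\psi)\in H^3(X;\Z)$. Let $c(\psi)\in H^2(X;\Z)$ be the pullback of the standard generator $h\in H^2(\C P^\infty;\Z)$ along the composite of $\psi$ with
\[
\B\longrightarrow\C P^\infty,\qquad [A]\longmapsto[\tr A^1:\tr A^2:\cdots].
\]
\end{defn}

The last map is well defined because $\tr A^i=\tr K^i$, and matrices that span a full matrix algebra are not all traceless. Both classes are natural in $X$. Naturality for $X\times[0,1]$ shows that they are homotopy invariant.

\begin{prop}\label{prop:realize}
For every $\gamma\in H^2(X;\Z)$ and $\alpha\in H^3(X;\Z)$ there is a family $\psi$ of bond dimension at most $\chi(\alpha)$ with $c(\psi)=\gamma$ and $\delta(\psi)=\alpha$.
\end{prop}

\begin{proof}
Let $r=\chi(\alpha)$ and let $\rho$ be a section of $\D_{\le r}(\K_\alpha)$. Put $\varepsilon=1/(2r)$. Since $\lambda_1(\rho)\ge1/r$, we may normalize $(\rho-\varepsilon)_+$ to a section $\sigma$ of $\D_{\le r}(\K_\alpha)$. Let $\Pi(x)$ be the support of $\sigma(x)$.

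Choose a finite open cover $(X_j)$ of $X$ and numbers $0<\varepsilon_j<\varepsilon$ such that $\varepsilon_j$ is not an eigenvalue of $\rho$ anywhere on $X_j$. The spectral projection $P_j$ of $\rho$ for $(\varepsilon_j,\infty)$ is continuous on $X_j$, and $\Pi\le P_j$. By choosing the cover fine enough, we may assume that $P_j\K_\alpha P_j$ has continuous matrix units $e^j_{ab}$ over $X_j$. Take a partition of unity with $\sup p$-norm at most one and $\supp\phi_j\subset X_j$, and define finitely many global sections of $\K_\alpha$ by
\[
A^{(j,a,b)}=\phi_j^{1/2}\,e^j_{ab}\,\sigma^{1/2}.
\]
We enumerate them as $A^1,\dots,A^N$. Since $\sum_{a,b}e^j_{ab}\,\sigma\,e^j_{ba}=P_j$, we have
\begin{equation}\label{eq:AA}
\sum_iA^iA^{i*}=\sum_j\phi_jP_j,\qquad \sum_iA^{i*}\sigma A^i=\sigma .
\end{equation}
Also $A^i=A^i\Pi$. The operators $K^i=\Pi A^i$ span $\Pi\K_\alpha\Pi$ at each point, and the first identity in \eqref{eq:AA} gives $\sum_iK^iK^{i*}=\Pi$. So $(K^i(x))$ determines a point $\psi(x)\in\B$ of bond dimension at most $r$.

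To check continuity at $x_0$, consider the indices $j$ with $x_0\in\supp\phi_j$, and let $j_0$ be one of these with the least $\varepsilon_j$. Near $x_0$, all the $A^i$ lie in $P_{j_0}\K_\alpha P_{j_0}$. The matrix units $e^{j_0}_{ab}$ turn $A$ into a continuous map to some $\E(N,D)$ that lifts $\psi$.

The second identity in \eqref{eq:AA} says that $T(A)=\sigma$. The operators \eqref{eq:generators} are thus continuous sections of $\K_\alpha$, and they identify $\fA_\psi$ with a closed $C(X)$-subalgebra of the hereditary subalgebra generated by $\sigma$. The two algebras have the same fibers, so they are equal by a partition of unity argument. Hence $\delta(\psi)=\alpha$.

It remains to adjust $c(\psi)$. Choose $\ell\colon X\to\C P^{M-1}$ with $\ell^*h=\gamma-c(\psi)$. Locally, represent $\ell$ by a unit vector $(\ell_1,\dots,\ell_M)$ and replace $(A^i)$ by $(\ell_mA^i)$. This defines a new family with the same bond dimension, the same $T$ and the same algebra. Its map to $\C P^\infty$ is the Segre product of the old one with $\ell$, so its class $c$ is $\gamma$.
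\end{proof}

\begin{thm}\label{thm:bond}
The map $(c,\delta)\colon[X,\B]\to H^2(X;\Z)\times H^3(X;\Z)$ is a bijection, and $\delta$ is the KS class up to a universal sign. For a phase with $\delta=\alpha$, the following hold.
\begin{enumerate}[{\rm (i)}]
\item The least bond dimension of a family in the phase is $\chi(\alpha)$.
\item Every family in the phase has a member whose largest Schmidt weight has multiplicity at least $\chi(\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
Every family factors up to homotopy through a finite skeleton of $K(\Z,2)\times K(\Z,3)$. The groups $H^2$ and $H^3$ of this product are infinite cyclic, generated by the two fundamental classes. By naturality, $c$ and $\delta$ are fixed integer multiples of the pullbacks of these generators. Proposition~\ref{prop:realize} for $X=S^2$ and $X=S^3$ shows that both multiples are $\pm1$. This proves the first assertion.

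Given $\psi$ in the phase, the generator $s_0$ defines a positive element of $\fA_\psi$ whose eigenvalues at $x$ are the Schmidt weights of $\psi(x)$. Tensoring with a rank one projection gives a section of $\K_\alpha$ with the same nonzero eigenvalues. Now (ii) follows from Proposition~\ref{prop:rank}. In particular, the bond dimension of $\psi$ is at least $\chi(\alpha)$, and Proposition~\ref{prop:realize} shows that this bound is attained.
\end{proof}

Complex conjugation shows that $\chi(-\alpha)=\chi(\alpha)$, so the sign plays no role.

\begin{cor}
Let $S$ be the von Neumann entropy, or any R\'enyi entropy, of the Schmidt weights. As $\psi$ ranges over a phase with KS class $\alpha$,
\[
\min_\psi\ \sup_{x\in X}\ S(\psi(x))=\log\chi(\alpha).
\]
\end{cor}

\begin{proof}
At the point given by Theorem~\ref{thm:bond}(ii) we have $S\ge-\log\lambda_1\ge\log\chi(\alpha)$. For a family as in Theorem~\ref{thm:bond}(i) we have $S\le\log\chi(\alpha)$ everywhere.
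\end{proof}

\section{The Obstruction Class \texorpdfstring{$o_n$}{on}}\label{sec:obstruction}

Let $Y$ be a CW model of $K(\Z,3)$ with finite skeleta, and let $\iota\in H^3(Y;\Z)$ be its fundamental class. By Proposition~\ref{prop:connectivity}, the bundle $\D_{<n}(\K_\iota)$ has a section over the $(n^2-2)$-skeleton of $Y$.

\begin{defn}
For $n\ge2$, let $o_n\in H^{n^2-1}(Y;\Z)$ be the primary obstruction to a section of $\D_{<n}(\K_\iota)$. For a CW complex $X$ and $\alpha\in H^3(X;\Z)$, let $o_n(\alpha)$ be the pullback of $o_n$ along the classifying map of $\alpha$.
\end{defn}

By naturality, $o_n(\alpha)$ is the primary obstruction for $\D_{<n}(\K_\alpha)$. Obstruction theory for sections \cite[Chapter VI]{Whi} now gives the following.

\begin{prop}\label{prop:obstruction}
Let $X$ be a finite complex. If $\chi(\alpha)<n$, then $o_n(\alpha)=0$. The converse holds if $\dim X\le n^2-1$. In particular, $\chi(\alpha)<n$ whenever $\dim X<n^2-1$.
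\end{prop}

We will compute $o_n$ with finite-dimensional equivariant models. Let a finite group $G$ act projectively on a space $E$ with $n\le\dim E<\infty$. Let $\alpha_E\in H^3(BG;\Z)$ be the class of the bundle $EG\times_G(\End(E)\otimes\bbK)$.

Fix a prime $p$ and take coefficients in $\F_p$. Since $\D(E)$ is contractible, Proposition~\ref{prop:connectivity} shows that the cohomology of $(\D(E),\D_{<n}(E))$ vanishes below degree $n^2-1$ and is $\F_p$ in that degree. The group $G$ acts trivially on this $\F_p$, because it acts through a connected group. By the Serre spectral sequence, there is a unique class
\[
U_n(E)\in H_G^{n^2-1}(\D(E),\D_{<n}(E))
\]
that restricts to the chosen generator. By uniqueness, these classes are compatible with restriction to subgroups and to invariant subspaces of dimension at least $n$. If $\dim E=n$, then $U_n(E)$ is the Thom class of $W(E)$.

\begin{lem}\label{lem:model}
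The image of $U_n(E)$ in $H^*_G(\D(E))=H^*(BG)$ is the reduction modulo $p$ of $\pm o_n(\alpha_E)$.
\end{lem}

\begin{proof}
This image is the transgression of the fundamental class of the fiber in the bundle $EG\times_G\D_{<n}(E)$. Up to sign, that transgression is the primary obstruction to a section. Tensoring with a rank one projection gives an equivariant map $\D_{<n}(E)\to\D_{<n}(E\otimes\ell^2)$. It is an isomorphism on $\pi_{n^2-2}$ by Proposition~\ref{prop:connectivity}, so the two bundles have the same primary obstruction.
\end{proof}

\section{Restriction to the Pauli Groups}\label{sec:pauli}

Fix a prime $p$. All cohomology in this section has coefficients in $\F_p$. The group $V_k=(\Z/p)^{2k}$ acts projectively on $\cH_k=(\C^p)^{\otimes k}$, with the two generators of each factor acting by the clock and shift matrices. We allow $k=0$, when $\cH_0=\C$.

We recall some standard properties of this action. Commutators define a symplectic form on $V_k$. Any projective representation with this commutator form is, after rescaling the operators, a direct sum of copies of $\cH_k$. Finally, each character of $V_k$ occurs exactly once in $\End(\cH_k)$.

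Fix $n\ge2$, let $k\ge1$ be least with $p^k\ge n$, and put
\[
q=p^k,\qquad Q=p^{k-1},\qquad V=V_k,\qquad s=\lceil n/Q\rceil .
\]
Thus $2\le s\le p$ and $(s-1)Q<n\le sQ$. Let $\omega\in H^{n^2-1}(BV)$ be the image of $U_n(\cH_k)$. Our goal is Theorem~\ref{thm:pauli}, which says when $\omega\ne0$.

Every hyperplane $V'\subset V$ is the symplectic complement of a nonzero vector $z$. Extending $z$ to a symplectic basis, we can write
\[
V=V'\times\langle w\rangle,\qquad V'=V_{k-1}\times\langle z\rangle,\qquad \cH_k=\cH_{k-1}\otimes\C^p,
\]
where $z$ and $w$ act on the last factor by the clock and the shift. The eigenspaces $E_i$ of $z$, for $i\in\Z/p$, have dimension $Q$. They are invariant under $V'$ and are permuted cyclically by $w$.

The prime $2$ can be treated at once.

\begin{prop}\label{prop:two}
If $p=2$, then $\omega\ne0$ if and only if $n=q$. In that case $\omega$ is the product of all nonzero elements of $H^1(BV)$.
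\end{prop}

\begin{proof}
Each hyperplane $V'$ fixes the flat density on $E_0$, which has rank $Q<n$. So $\omega$ restricts to zero on $BV'$. In the polynomial ring $H^*(BV)$, it follows that $\omega$ is divisible by each of the $q^2-1$ nonzero linear forms. For degree reasons, $\omega=0$ unless $n=q$. If $n=q$, then $\omega$ is the Euler class of $W(\cH_k)$, which is the sum of all nontrivial real characters of $V$.
\end{proof}

From now on $p$ is odd. For a character $\varphi$ of an elementary abelian $p$-group, let $t_\varphi$ be its first Chern class modulo $p$. These classes generate a polynomial ring, and the cohomology of the group is a free module over that ring.

\subsection{The Simplex Fixed by a Hyperplane}
Fix a hyperplane $V'$. Let $\Delta\subset\D(\cH_k)$ be the simplex whose $p$ vertices are the flat densities on the spaces $E_i$. The group $V'$ acts trivially on $\Delta$, and $w$ permutes the vertices. The intersection $\Delta'=\Delta\cap\D_{<n}(\cH_k)$ is the union of the faces with fewer than $s$ vertices, that is, the $(s-2)$-skeleton.

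The cohomology of $(\Delta,\Delta')$ is concentrated in degree $s-1$, where it is the space of simplicial $(s-1)$-cocycles on $\Delta$. Therefore $H^i_{\langle w\rangle}(\Delta,\Delta')$ vanishes for $i<s-1$, and
\[
Z\coloneqq H^{s-1}_{\langle w\rangle}(\Delta,\Delta')
\]
is the space of $w$-invariant $(s-1)$-cocycles. Let $\theta\colon Z\to H^{s-1}(B\langle w\rangle)$ be the map induced by forgetting $\Delta'$.

Restrict $U_n(\cH_k)$ to
\[
H^*_V(\Delta,\Delta')=H^*(BV')\otimes H^*_{\langle w\rangle}(\Delta,\Delta'),
\]
and let $\mu\in H^{n^2-s}(BV')\otimes Z$ be its component of lowest possible degree in the second factor. Since $\omega$ is the image of this restriction in $H^*_V(\Delta)$, we obtain
\begin{equation}\label{eq:leading}
\omega\in(1\otimes\theta)(\mu)+H^*(BV')\otimes H^{\ge s}(B\langle w\rangle).
\end{equation}

The cocycle $\mu$ can be evaluated one face at a time. For a subset $J\subset\Z/p$ with $s$ elements, let $\Delta_J$ be the corresponding face and let $E_J=\bigoplus_{i\in J}E_i$. The value $\mu_J\in H^{n^2-s}(BV')$ of $\mu$ on this face is the restriction of $U_n(E_J)$ to
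\[
H^{n^2-1}_{V'}(\Delta_J,\partial\Delta_J)\cong H^{n^2-s}(BV').
\]

\begin{lem}\label{lem:theta}
If $s$ is $2$, $p-1$ or $p$, then $\theta$ is an isomorphism.
\end{lem}

\begin{proof}
The group $\langle w\rangle$ acts freely on $\Delta'$, which has dimension $s-2$. So $H^{s-1}_{\langle w\rangle}(\Delta')=0$, and $\theta$ maps onto $H^{s-1}(B\langle w\rangle)\cong\F_p$. It remains to see that $\dim Z\le1$. For $s=p-1$ and $s=p$, the faces with $s$ vertices form a single orbit. For $s=2$, an invariant cocycle $f$ satisfies $f(i,j)=(j-i)f(0,1)$.
\end{proof}

Let $e_0\in H^*(BV_{k-1})$ be the Euler class of $W(\cH_{k-1})$. Up to sign, it is the product of the classes $t_\varphi$, with one $\varphi$ taken from each pair of inverse nontrivial characters of $V_{k-1}$. When $k=1$ it equals $1$. Let $\zeta$ be the character of $\langle z\rangle$ given by its eigenvalue on $E_1$ relative to $E_0$.

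\begin{lem}\label{lem:full}
If $n=sQ$, then
\begin{equation}\label{eq:nu}
\mu_J=\pm\nu_J,\qquad\text{where}\qquad \nu_J=e_0^{\,s}\prod_{\substack{i,j\in J\\ i<j}}\ \prod_{\varphi}\bigl(t_\varphi+(j-i)t_\zeta\bigr)
\end{equation}
and $\varphi$ runs over all $Q^2$ characters of $V_{k-1}$. In particular, $\mu_J\ne0$.
\end{lem}

\begin{proof}
Here $\dim E_J=n$, so $U_n(E_J)$ is the Thom class of $W(E_J)$. As a real representation of $V'$,
\[
W(E_J)\cong\mathbb{R}^{s-1}\oplus\bigoplus_{i\in J}W(E_i)\oplus\bigoplus_{i<j}\Hom(E_i,E_j).
\]
The first summand is the direction of $\Delta_J$. Restricting the Thom class to it gives its own Thom class times the Euler class of the other summands. Each $W(E_i)$ contributes $\pm e_0$. The characters of $\Hom(E_i,E_j)$ are the products $\varphi\zeta^{j-i}$, each occurring once.
\end{proof}

The next lemma is the main step in the vanishing half of our result.

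\begin{lem}\label{lem:partial}
If $n<sQ$, then $\mu_J=0$.
\end{lem}

\begin{proof}
Put $N=sQ=\dim E_J$. In this proof all spaces of densities are taken on $E_J$. We will show that a multiple of $\mu_J$ is divisible by $\nu_J$, and then that its degree in the direction of $z$ is too small for this.

Let $n\le r<N$, so that $Q$ does not divide $r$. Let $G\subset V'$ be the stabilizer of an $r$-dimensional subspace $P\subset E_J$. Suppose that $G$ projects onto $V_{k-1}$. Lifting a symplectic basis gives a subgroup of $G$ that is isomorphic to $V_{k-1}$ and has the same commutator form. This subgroup acts projectively on $P$, so $Q$ divides $r$, a contradiction. Hence $G$ lies in the kernel of a nontrivial character of $V_{k-1}$, and $e_0$ restricts to zero on $BG$.

Cover $\Gr_r(E_J)$ by finitely many invariant tubular neighborhoods of orbits. The class $e_0$ vanishes on the Borel construction of each, so it is nilpotent in $H^*_{V'}(\Gr_r(E_J))$. By Proposition~\ref{prop:layers}(ii) and the exact sequences of triples, some power $e_0^a$ annihilates $H^*_{V'}(\D_{<N},\D_{<n})$. Consider the exact sequence
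\[
H^*_{V'}(\D,\D_{<N})\longrightarrow H^*_{V'}(\D,\D_{<n})\longrightarrow H^*_{V'}(\D_{<N},\D_{<n}).
\]
The first group is generated over $H^*(BV')$ by the Thom class $U_N(E_J)$. So $e_0^aU_n(E_J)$ is the image of $b\,U_N(E_J)$ for some $b\in H^*(BV')$. Restricting to $(\Delta_J,\partial\Delta_J)$ and applying Lemma~\ref{lem:full} with $N$ in place of $n$ gives
\begin{equation}\label{eq:divisible}
e_0^a\,\mu_J=\pm b\,\nu_J .
\end{equation}

Grade $H^*(BV')=H^*(BV_{k-1})\otimes H^*(B\langle z\rangle)$ by the degree in the second factor, which we call the $z$-degree. By \eqref{eq:nu}, the component of $\nu_J$ of highest $z$-degree is a unit times
\[
e_0^{\,s}\,t_\zeta^{\,Q^2s(s-1)/2}.
\]
This is not a zero divisor. So if $b\ne0$, the right hand side of \eqref{eq:divisible} has a nonzero component of $z$-degree at least $Q^2s(s-1)$.

On the other hand, $\Delta_J$ consists of block diagonal densities for the decomposition of $E_J$ into the $E_i$. The restriction that defines $\mu_J$ therefore factors through the pair $(\D^\bl,\D^\bl_{<n})$. The element $z$ acts trivially on this pair, so
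\[
H^*_{V'}(\D^\bl,\D^\bl_{<n})=H^*_{V_{k-1}}(\D^\bl,\D^\bl_{<n})\otimes H^*(B\langle z\rangle).
\]
By Proposition~\ref{prop:layers}(iii) for each $r\ge n$, the first factor vanishes in degrees below $n^2/s-1$. Since $U_n(E_J)$ has degree $n^2-1$, every component of $\mu_J$ has $z$-degree at most
\[
n^2\Bigl(1-\frac1s\Bigr)<N^2\Bigl(1-\frac1s\Bigr)=Q^2s(s-1).
\]
Multiplication by $e_0^a$ does not change the $z$-degree, so $b=0$. As $e_0$ is not a zero divisor, $\mu_J=0$.
\end{proof}

\subsection{Comparison of Degrees}
We now use all hyperplanes at once.

\begin{lem}\label{lem:degree}
Let $j$ be even with $0\le j\le p-1$. Suppose that $\omega\ne0$, and that $\omega\in H^*(BV')\otimes H^{\ge j}(B\langle w\rangle)$ for every hyperplane $V'$. Then
\[
n^2-1\ge\frac{j(q^2-1)}{p-1}\qquad\text{and}\qquad s^2(p-1)\ge jp^2 .
\]
\end{lem}

\begin{proof}
The hypothesis says that $t_\varphi^{\,j/2}$ divides $\omega$, where $\varphi$ is a character with kernel $V'$. The $(q^2-1)/(p-1)$ hyperplanes give pairwise nonassociate primes of degree two in a polynomial ring over which $H^*(BV)$ is free. So $\omega$ is divisible by the product of these powers, which proves the first inequality. Since $j\le p-1$, it implies $n^2\ge jq^2/(p-1)$. The second inequality follows from $n\le sQ$ and $q=pQ$.
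\end{proof}

\begin{thm}\label{thm:pauli}
For any prime $p$, the class $\omega$ is nonzero if and only if $n$ is one of $2Q$, $(p-1)Q$ and $pQ$.
\end{thm}

\begin{proof}
For $p=2$ this is Proposition~\ref{prop:two}, since $n>Q$. Let $p$ be odd. If $n=sQ$ with $s\in\{2,p-1,p\}$, then $\mu\ne0$ by Lemma~\ref{lem:full} and $\theta$ is injective by Lemma~\ref{lem:theta}. So $\omega\ne0$ by \eqref{eq:leading}.

Conversely, suppose that $\omega\ne0$. By \eqref{eq:leading}, Lemma~\ref{lem:degree} applies to every even $j\le s-1$.

Assume first that $s$ is odd, and take $j=s-1$. Then
\[
0\le s^2(p-1)-(s-1)p^2=(s-p)\bigl(s(p-1)-p\bigr).
\]
The last factor is positive, so $s=p$. The first inequality of Lemma~\ref{lem:degree} now reads $n^2\ge q^2$, and hence $n=pQ$.

Assume next that $s$ is even, so that $s\le p-1$. If $n<sQ$, then $\mu=0$ for every hyperplane by Lemma~\ref{lem:partial}. By \eqref{eq:leading} we could then take $j=s$, which gives $s(p-1)\ge p^2$. This is impossible, so $n=sQ$.

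It remains to exclude $4\le s\le p-3$, in which case $p\ge7$. Taking $j=s-2$ shows that
\[
g(s)\coloneqq(s-2)p^2-s^2(p-1)\le0 .
\]
But $g$ is concave, and both $g(4)=2p^2-16p+16$ and $g(p-3)=2p^2-15p+9$ are positive for $p\ge7$. This contradiction leaves only $s=2$ and $s=p-1$.
\end{proof}

\section{Growth of the Minimal Bond Dimension}\label{sec:growth}

We now return to $K(\Z,3)$ and prove the main theorem.

\begin{thm}\label{thm:on}
Let $n\ge2$ and let $p$ be prime. The reduction of $o_n$ modulo $p$ is nonzero if and only if $n$ is $p^j$, $2p^j$ or $(p-1)p^j$ for some $j\ge0$. The integral class $o_n$ is nonzero if and only if $n\in\cN$.
\end{thm}

\begin{proof}
Let $k$ be least with $p^k\ge n$. By Proposition~\ref{prop:detect}(ii), the map $BV_k\to Y$ that classifies $\alpha_{\cH_k}$ is injective on mod $p$ cohomology in degree $n^2-1$. By Lemma~\ref{lem:model}, it sends the reduction of $o_n$ to $\pm\omega$. The first claim now follows from Theorem~\ref{thm:pauli}.

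If $n\in\cN$, some reduction of $o_n$ is nonzero. If $n\notin\cN$, then $n^2-1>3$ and all reductions vanish, so $o_n=0$ by Proposition~\ref{prop:detect}(i).
\end{proof}

\begin{thm}\label{thm:main}
For every $d\ge0$ we have $\chimax(d)\le\lfloor\sqrt{d+1}\rfloor$. For $n\ge2$, we have $\chimax(n^2-1)=n$ if and only if $n\in\cN$. Consequently:
\begin{enumerate}[{\rm (1)}]
\item $\chimax(d)=\lfloor\sqrt{d+1}\rfloor$ whenever the right hand side lies in $\cN$, and in particular for all $d\le223$;
\item $\chimax(224)=14$;
\item $\chimax(d)=\sqrt d+O(d^{\,0.2625})$.
\end{enumerate}
The value $\chimax(d)$ is attained on a finite complex.
\end{thm}

\begin{proof}
On a compact metrizable space of covering dimension at most $d$, every \v{C}ech class is pulled back from the nerve of a finite open cover of order at most $d+1$. Since the rank cannot increase under pullback, it suffices to consider finite complexes of dimension at most $d$.

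If $n=\lfloor\sqrt{d+1}\rfloor$, then $d<(n+1)^2-1$. Proposition~\ref{prop:obstruction} gives $\chi(\alpha)\le n$.

Now let $d=n^2-1$. If $n\notin\cN$, then $o_n=0$ by Theorem~\ref{thm:on}, and $\chi(\alpha)<n$ for every $\alpha$ by Proposition~\ref{prop:obstruction}. If $n\in\cN$, let $X$ be the $d$-skeleton of $Y$ and let $\alpha$ be the restriction of $\iota$. Restriction to $X$ is injective in degree $d$, so $o_n(\alpha)\ne0$ and $\chi(\alpha)=n$.

Since $\chimax$ is nondecreasing, we conclude that
\begin{equation}\label{eq:window}
\max\{n\in\cN:n^2\le d+1\}\le\chimax(d)\le\lfloor\sqrt{d+1}\rfloor .
\end{equation}
The integers $1,\dots,14$ lie in $\cN$: all are prime powers or twice prime powers, except $12=13-1$. The integer $15$ does not lie in $\cN$. Together with \eqref{eq:window}, this gives (1) and (2).

Finally, Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Taking $x=\sqrt{d+1}$ in \eqref{eq:window} gives (3).
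\end{proof}

By Theorem~\ref{thm:bond} and Proposition~\ref{prop:rank}, this theorem applies both to the bond dimension of MPS and to the degree of subhomogeneous algebras.

\section{Examples in Low Dimensions}\label{sec:examples}

We close by making the first two obstructions explicit and by exhibiting incompressible families over closed manifolds.

\subsection{Bond Dimensions Two and Three}
By Theorem~\ref{thm:on}, the class $o_2\in H^3(Y;\Z)\cong\Z$ is nonzero modulo every prime. So $o_2=\pm\iota$. It follows that a nonzero class on a finite complex of dimension at most seven has rank exactly two. For instance, stacking $m$ copies of the Chern number pump over $S^3$ produces bond dimension $2^m$, but the resulting phase contains a family of bond dimension two.

The class $o_3$ is nonzero modulo $3$ and zero modulo every other prime. The group $H^8(Y;\F_3)$ is spanned by $\beta P^1\iota$, as recalled in Appendix~\ref{app}. By Proposition~\ref{prop:detect}(i),
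\[
o_3=\pm\tilde\beta P^1\iota,
\]
where $P^1$ is the reduced power at the prime $3$ and $\tilde\beta$ is the integral Bockstein. Thus a phase over an eight-dimensional complex has a representative of bond dimension at most two exactly when $\tilde\beta P^1\alpha=0$.

\subsection{Incompressible Families over Manifolds}
Any map $X\to BV_k$ pulls $\End(\cH_k)$ back to a bundle of matrix algebras of size $p^k$. Its class $\alpha$ therefore satisfies $\chi(\alpha)\le p^k$. Equality holds if the Euler class of $W(\cH_k)$ is nonzero on $X$, by Lemma~\ref{lem:model} and Proposition~\ref{prop:obstruction}.

For $p=3$ and $k=1$, the Euler class is $\pm(t^3u-tu^3)$, where $t$ and $u$ are the two polynomial generators of $H^*(BV_1;\F_3)$. It is nonzero on the product $S^7/(\Z/3)\times S^3/(\Z/3)$ of lens spaces. This manifold thus carries a phase whose least bond dimension is three.

For $p=2$, take
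\[
X=\mathbb{R}P^1\times\mathbb{R}P^2\times\mathbb{R}P^4\times\dots\times\mathbb{R}P^{2^{2k-1}}
\]
with its standard map to $BV_k$. Let $a_j$ be the degree one class of the factor $\mathbb{R}P^{2^j}$. The product of all nonzero linear forms in the $a_j$ is the Moore determinant $\det(a_j^{2^i})_{0\le i,j<2k}$. Exactly one of its monomials survives on $X$, namely $\prod_ja_j^{2^j}$. So this closed manifold of dimension $4^k-1$ carries a phase whose least bond dimension is $2^k$, the largest value possible in that dimension. For $k=1$ the parameter space is $S^1\times\mathbb{R}P^2$, over which a nontrivial family of bond dimension two was constructed in \cite[\S VI]{QSW}.

\appendix

\section{Detecting the Cohomology of \texorpdfstring{$K(\Z,3)$}{K(Z,3)}}\label{app}

We use the computations of Serre \cite{Ser} and Cartan \cite{Car}. For odd $p$,
\[
H^*(Y;\F_p)=\Lambda(x_0,x_1,\dots)\otimes\F_p[y_1,y_2,\dots],
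\]
where $x_0=\iota$, $x_i=P^{p^{i-1}}x_{i-1}$ and $y_i=\beta x_i$. The degree of $x_i$ is $2p^i+1$. For $p=2$,
\[
H^*(Y;\F_2)=\F_2[x_0,x_1,\dots],
\]
where $x_0=\iota$ and $x_i=\Sq^{2^i}x_{i-1}$. The degree of $x_i$ is $2^{i+1}+1$, and $\Sq^1x_i=x_{i-1}^2$ for $i\ge1$.

\begin{prop}\label{prop:detect}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item A class in $H^j(Y;\Z)$ with $j>3$ is zero if its reduction modulo every prime is zero.
\item The map $H^j(Y;\F_p)\to H^j(BV_k;\F_p)$ induced by $\alpha_{\cH_k}$ is injective for $j\le2p^{2k}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), consider $H^*(Y;\F_p)$ as a complex under the Bockstein. It is the tensor product of the span of $1$ and $x_0$ with one complex for each $i\ge1$. For odd $p$ this complex is $\Lambda(x_i)\otimes\F_p[y_i]$. For $p=2$ it is the free $\F_2[x_{i-1}^2]$-module on $1$ and $x_i$. Each of these has homology only in degree zero. So the Bockstein homology is concentrated in degrees $0$ and $3$, and the Bockstein spectral sequence shows that $H^j(Y;\Z)$ is a finite group of squarefree exponent for $j>3$. An element of such a group that is divisible by every prime is zero.

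For (ii), let $a_1,b_1,\dots,a_k,b_k$ be the standard basis of $H^1(BV_k;\F_p)$. The clock and shift matrices define a central extension of $V_k$ by $\Z/p$ with class $\pm\sum_la_lb_l$. The class $\alpha_{\cH_k}$ is its integral Bockstein, up to sign. The sign does not affect injectivity, so we take it to be positive. We will use that, for independent variables $v_1,\dots,v_{2k}$, the Moore determinant
\[
\det\bigl(v_l^{\,p^i}\bigr)_{0\le i<2k,\ 1\le l\le2k}
\]
is nonzero, since its monomials are distinct.

Let $p$ be odd, and put $t_l=\beta a_l$ and $u_l=\beta b_l$. Then
\[
x_i\longmapsto\sum_l\bigl(t_l^{\,p^i}b_l-u_l^{\,p^i}a_l\bigr),\qquad
y_i\longmapsto\sum_l\bigl(t_l^{\,p^i}u_l-t_lu_l^{\,p^i}\bigr).
\]
The coefficient matrix of the images of $x_0,\dots,x_{2k-1}$ has the Moore determinant in the $t_l$ and $u_l$ as its determinant, up to sign. Hence the exterior monomials in these images are linearly independent over $\F_p[t_l,u_l]$. The Jacobian of the images of $y_1,\dots,y_{2k}$ is the $p$th power of the same determinant, up to sign, so these images are algebraically independent. The map is therefore injective on the subalgebra generated by $x_0,\dots,x_{2k-1}$ and $y_1,\dots,y_{2k}$. This subalgebra contains all classes of degree at most $2p^{2k}$.

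For $p=2$ we have
\[
x_i\longmapsto\sum_l\bigl(a_l^{2^{i+1}}b_l+a_lb_l^{2^{i+1}}\bigr).
\]
The Jacobian of the images of $x_0,\dots,x_{2k-1}$ is the square of the Moore determinant in the $a_l$ and $b_l$. So these images are algebraically independent. The classes $x_0,\dots,x_{2k-1}$ generate $H^*(Y;\F_2)$ in degrees at most $2^{2k+1}$, which completes the proof.
\end{proof}

\end{document}
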